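\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{{\rm d}}
\newcommand{\e}{{\rm e}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\title{Optimal Resetting with an Uncertain Time Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp restart minimises the mean completion time of a stochastic process, but its period can only be tuned if the time scale of the process is known. We determine exactly how much is lost, in the worst case, when this scale is known only to within a factor $\Gamma$. For every completion time distribution we construct a protocol whose mean is at most $4\cos^2\varphi$ times that of optimally tuned sharp restart, where $\Gamma=2\cos\varphi\,\exp[(\pi-3\varphi)\cot\varphi]$. We prove that no smaller constant holds for all distributions. The protocol reduces to sharp restart at $\Gamma=1$. At $\Gamma=\infty$ it becomes geometric restart and the constant is 4, whereas the worst-case loss of renewal protocols is unbounded. We then extend the bound to stochastically ordered families of processes. For one-dimensional diffusion to a target at an unknown distance $x_0$, we show that the best achievable guarantee lies between $1.6\,x_0^2/D$ and $1.81\,x_0^2/D$.
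\end{abstract}

\section{Introduction}

\subsection{How long should one wait?}

A web page that fails to load is often cured by reloading it. But how long should one wait before doing so? On a fast connection two seconds is already too long. On a slow one, reloading every two seconds ensures that the page never arrives. Knowing that restart helps is of limited use without a sense of the relevant time scale.

The same difficulty affects the two basic optimisation results reviewed by Evans, Majumdar and Schehr \cite{EMS}. The first concerns a particle with diffusion constant $D$ that is reset at rate $r$ to a point at distance $x_0$ from a target. Its mean time to absorption is $(\e^{x_0\sqrt{r/D}}-1)/r$, with minimum $1.544\,x_0^2/D$ over $r$ \cite{EM1}.

The second concerns an arbitrary process with completion time $T_0\in(0,\infty]$. Write
\begin{equation}
Q_0(t)={\rm Prob}(T_0>t),\qquad F_0(t)=1-Q_0(t),\qquad A(t)=\int_0^t\D t'\,Q_0(t').
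\end{equation}
Sharp restart, i.e. resetting with a fixed period $\tau$, gives the mean completion time $A(\tau)/F_0(\tau)$. No other choice of reset times can do better than \cite{LSZ,PR,CS}
\begin{equation}
\ell=\inf_{0<\tau<\infty}\frac{A(\tau)}{F_0(\tau)} .
\label{ell}
\end{equation}
For diffusion $\ell=1.336\,x_0^2/D$ \cite{PKE}. Both optima require the time scale, and errors are expensive: at fixed $r$ or $\tau$ the mean grows at least exponentially with $x_0$.

\subsection{From universal restart to scale-free resetting}

If nothing is known about an integer-valued $T_0$, Luby, Sinclair and Zuckerman \cite{LSZ} showed that the best possible guarantee is of order $\ell\ln\ell$ (see \cite{Scaman,AH} for recent developments). Another approach is to assume a known distribution of target positions \cite{EM2}. Evans and Ray \cite{ER} studied renewal protocols in this setting and found that random reset times can outperform sharp restart.

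Closest to the present work are the scale-free protocols. Ku\'smierz and Toyoizumi \cite{KT} introduced the rate $r(t)=\alpha/t$, with $t$ the total elapsed time. For diffusion they found numerically an optimum of $1.97\,x_0^2/D$, with no knowledge of $x_0$. Geometrically growing restart periods have long been used in combinatorial search \cite{Walsh,WvB}. Belan \cite{Belan} proposed them as a scale-free resetting protocol and applied them to diffusion. He asked whether they have optimality properties, and whether their performance can be bounded rigorously.

Geometric growth and its randomisation by a uniform phase are classical in linear search \cite{AG,KRT}, which has also been solved on a bounded range \cite{HIKL}. A constant 4 appears in two related problems. It is the limit, at small detection probability, of the best monotone strategy for a faulty searcher on a half-line \cite{BGMP}. It also bounds the loss of a greedy restart schedule relative to the best \emph{common} schedule for an ensemble of tasks \cite{SG}. Here the comparison is with a schedule tuned separately to each task.

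\subsection{Purpose of this paper}

We suppose that a run completes after a time $yT_0$, where the distribution of $T_0$ is known but the scale $y$ is not. We know only that $1\le y\le\Gamma$; by $\Gamma=\infty$ we mean that any $y>0$ is possible. The scale stays fixed during the search, so an observer who knew it would achieve $y\ell$. We assume $0<\ell<\infty$ and denote by $\langle T(y)\rangle$ the mean completion time under a given protocol.

Define $C(\Gamma)$ by
\begin{equation}
C(\Gamma)=4\cos^2\varphi,\qquad \Gamma=2\cos\varphi\;\e^{(\pi-3\varphi)\cot\varphi},\qquad 0<\varphi\le\pi/3,
\label{C}
\end{equation}
and $C(\infty)=4$. The second expression decreases strictly with $\varphi$, so $C$ increases continuously from $C(1)=1$ to 4. For example $C(3.10\ldots)=2$ and $C(26.3\ldots)=3$. Our main result is that, for every $1\le\Gamma\le\infty$,
\begin{equation}
\boxed{\;\sup_{\text{distributions}}\;\inf_{\text{protocols}}\;\sup_{y}\;\frac{\langle T(y)\rangle}{y\,\ell}=C(\Gamma).\;}
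\label{main}
\end{equation}
The protocol that gives the upper bound is explicit. It is sharp restart at $\Gamma=1$ and geometric restart with a random phase at $\Gamma=\infty$. Thus (\ref{main}) extends the optimality of sharp restart to every level of uncertainty in the scale. It also answers both of Belan's questions in the worst case over distributions.

We begin in Section~\ref{sec:diff} with the example of a diffusing particle. Section~\ref{sec:gen} contains the proof of (\ref{main}) and is independent of this example. In Section~\ref{sec:ord} we allow the unknown parameter to change the shape of the distribution as well as its scale.

\section{Diffusion to a target at an unknown distance}
\label{sec:diff}

\subsection{Resetting protocols}

Throughout, resets are instantaneous and successive runs are independent. A \emph{protocol} is a sequence of cutoffs $\tau_n$ with infinite sum: run $n$ is abandoned if it has not completed within the time $\tau_n$. The sequence may be random, with arbitrary correlations, but it is independent of the runs. We allow $n$ to range over all integers provided $\sum_{n<0}\tau_n<\infty$, so that resets may accumulate at time zero. This class contains all renewal protocols and the rate $\alpha/t$.

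Run $n$ takes place only if all earlier runs have failed, and it then lasts $yA(\tau_n/y)$ on average. Hence
\begin{equation}
\langle T(y)\rangle=y\sum_n A(\tau_n/y)\prod_{k<n}Q_0(\tau_k/y),
\label{mean}
\end{equation}
with a further average if the cutoffs are random.

For diffusion on a line the scale is $y=x_0^2/D$. The survival probability and the first-passage density at unit scale are
\begin{equation}
Q_0(t)=\erf\left(\frac{1}{2\sqrt t}\right),\qquad f_0(t)=\frac{\e^{-1/(4t)}}{2\sqrt\pi\,t^{3/2}} .
\end{equation}
We shall show that
\begin{equation}
1.6\;\le\;\inf_{\text{protocols}}\;\sup_{x_0>0}\;\frac{D\,\langle T\rangle}{x_0^2}\;<\;1.81 .
\label{diffres}
\end{equation}

\subsection{Geometric resetting}

Let us take $\tau_n=\tau_0b^n$ for all integers $n$, with $b>1$. Then (\ref{mean}) becomes $\langle T(y)\rangle=yG(\tau_0/y)$, where
\begin{equation}
G(w)=\sum_{n=-\infty}^{\infty}A(wb^n)\prod_{k<n}Q_0(wb^k).
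\label{G}
\end{equation}
Since $G(bw)=G(w)$, the distance enters the prefactor only through a function that is periodic in $\ln x_0$. In Appendix~\ref{app:up} we show that for $b=16/9$ this function is almost constant, and that $G(w)<1.81$ for all $w>0$. This is the upper bound in (\ref{diffres}). It lies below the value 1.97 reported for the rate $\alpha/t$.

\subsection{A lower bound for all protocols}

We now fix any realisation of the cutoffs and set $\lambda=1/y$. Let $a(t)$ be the age of the run scheduled at time $t$, and let $h=f_0/Q_0$, which is bounded. The survival probability under resetting is $\e^{-\Lambda(t)}$, where $\Lambda(t)=\lambda\int_0^t\D t'\,h(\lambda a(t'))$.

By convexity, $\e^{-\Lambda}\ge\e^{-\lambda t/m}(1+\lambda t/m-\Lambda)$ for any $m>0$. Integrating over $t$ gives
\begin{equation}
\langle T(1/\lambda)\rangle\ge\frac{2m}{\lambda}-m\int_0^\infty\D t\;\e^{-\lambda t/m}\,h(\lambda a(t)).
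\label{lin}
\end{equation}
Next we integrate over $1/\Gamma\le\lambda\le1$, with $\Gamma$ large. Since $h$ is bounded, the times $t<1$ and $t>\Gamma$ contribute a term that is $O(1)$, uniformly in $\Gamma$ and in the cutoffs. For the remaining times we extend the $\lambda$ integral to $(0,\infty)$ and obtain
\begin{equation}
\int_{1/\Gamma}^1\D\lambda\,\langle T(1/\lambda)\rangle\ge m\ln\Gamma-m\int_1^\Gamma\frac{\D t}{t}\left[\eta\!\left(\frac{a(t)}{t}\right)-1\right]-O(1),
\label{lin2}
\end{equation}
where $\eta(c)=\int_0^\infty\D v\,\e^{-v/m}h(cv)$.

During a run that starts at $t_0>0$, the variable $c=a(t)/t=1-t_0/t$ increases from zero, and $\D t/t=\D c/(1-c)$. In Appendix~\ref{app:low} we show that, for $m=1.6$, we have $\eta(1)<1$ and
\begin{equation}
\int_0^{c_1}\D c\,\frac{\eta(c)-1}{1-c}\le0\quad\text{for all }c_1<1,\qquad
\int_0^1\D c\,\frac{[\eta(c)-1]_+}{1-c}<0.041,
\label{eta}
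\end{equation}
where $[x]_+=\max(x,0)$. Thus every run that starts in $[1,\Gamma]$ makes a non-positive contribution to the time integral in (\ref{lin2}). The run in progress at $t=1$ contributes at most $0.041$. (If it started at time zero, then $c=1$ and its contribution is negative.)

The left hand side of (\ref{lin2}) is therefore at least $1.6\ln\Gamma-O(1)$, and this remains true after averaging over the cutoffs. It is also at most $\ln\Gamma\,\sup_y\langle T(y)\rangle/y$. Letting $\Gamma\to\infty$ completes the proof of (\ref{diffres}).

In particular, no protocol that ignores the distance can match tuned Poissonian resetting at all distances. Geometric resetting comes within 14\% of the best that is possible.

\section{General completion time distribution}
\label{sec:gen}

\subsection{Choice of the basic period}

We now turn to an arbitrary $T_0$. Let $\ell'$ be any number larger than $\ell$; if the infimum in (\ref{ell}) is attained we take $\ell'=\ell$. We first show that there is a period $0<\tau<\infty$ for which both
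\begin{equation}
A(\tau)\le\ell'F_0(\tau)\qquad\text{and}\qquad Q_0(\tau)\le\e^{-\tau/\ell'} .
\label{period}
\end{equation}
The first inequality says that $\tau$ is a good period for sharp restart. The second bounds the length of a run in terms of its chance of success.

Put $v(t)=1-A(t)/\ell'$, so that the first inequality reads $Q_0(\tau)\le v(\tau)$. By (\ref{ell}) it holds at some $t_1>0$. Consider the continuous function
\begin{equation}
w(t)=v(t)-\e^{-t/\ell'}=\frac1{\ell'}\int_0^t\D t'\left[\e^{-t'/\ell'}-Q_0(t')\right].
\end{equation}
If $w(t_1)\le0$, then $\tau=t_1$ satisfies (\ref{period}). Otherwise let $t_0$ be the last zero of $w$ in $[0,t_1)$. Then $w>0$ on $(t_0,t_1]$, so the integrand is positive at some $\tau\in(t_0,t_1)$. At this point $Q_0(\tau)<\e^{-\tau/\ell'}<v(\tau)$, which again gives (\ref{period}).

\subsection{Growing cutoffs with a random phase}

Let $g(z)$, $z\ge0$, be a continuous non-decreasing function with $g(0)=1$, which we call the profile. We draw a single number $U$ uniformly from $[0,1)$ and use the cutoffs
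\begin{equation}
\tau_k=\tau\,g(z_k),\qquad z_k=(k+U)\,\delta,\qquad \delta=\tau/\ell',\qquad k=0,1,2,\ldots
\label{protocol}
\end{equation}
Denote by $z_y$ the first point at which $g$ reaches the true scale $y$, and define
\begin{equation}
S(z)=\int_0^z\D z'\,g(z'),\qquad R(z)=\int_0^\infty\D u\;\e^{-u}g(z+u).
\end{equation}
We bound separately the time spent in short runs ($z_k<z_y$) and in long runs ($z_k\ge z_y$).

A short run lasts at most its cutoff. Averaging over $U$ turns the sum over $k$ into $\delta^{-1}$ times an integral over $z$. The short runs therefore contribute at most $(\tau/\delta)S(z_y)=\ell'S(z_y)$.

The long runs are located at $z_y+(j+V)\delta$, $j=0,1,\ldots$, where $V$ is again uniform on $[0,1)$. Their cutoffs are at least $\tau y$, so each fails with probability at most $q=Q_0(\tau)$. Given $U$, long run $j$ is thus started with probability at most $q^j$. Since $Q_0(t)\le q$ for $t\ge\tau$, a run with cutoff $\tau g\ge\tau y$ has mean duration
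\begin{equation}
yA(\tau g/y)\le yA(\tau)+q\,\tau\,(g-y).
\end{equation}
Summing over $j$ and averaging over $V$, we find that the long runs contribute at most
\begin{equation}
\frac{yA(\tau)}{1-q}+\ell'\sum_{j\ge0}q^{j+1}\int_{j\delta}^{(j+1)\delta}\D u\,\left[g(z_y+u)-y\right].
\label{long}
\end{equation}
We now use both parts of (\ref{period}). The first term of (\ref{long}) is at most $y\ell'$. In the second, the integrand is non-negative and $q^{j+1}\le\e^{-(j+1)\delta}\le\e^{-u}$. Hence (\ref{long}) is at most $\ell'R(z_y)$, and altogether
\begin{equation}
\langle T(y)\rangle\le\ell'\left[S(z_y)+R(z_y)\right].
\label{compare}
\end{equation}
The distribution of $T_0$ has dropped out, apart from the prefactor $\ell'$. The same argument applies to a profile defined on the whole real line, with $k$ running over all integers and the integral $S$ starting at $-\infty$.

\subsection{The optimal profile}

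For $\Gamma=\infty$ we take $g(z)=\e^{z/2}$ on the whole line. Then $S=R=2g$, and (\ref{compare}) gives
\begin{equation}
\langle T(y)\rangle\le4\,y\,\ell'\qquad\text{for all }y>0.
\end{equation}
This is geometric restart with a random phase and ratio $b=\e^{\delta/2}$. It depends on the process only through the dimensionless number $\delta$.

For finite $\Gamma$ we look for a profile that makes the loss the same at every scale, i.e.
\begin{equation}
S(z_y)+R(z_y)=Cy\qquad\text{for }1\le y\le\Gamma .
\label{equal}
\end{equation}
As $S'=g$ and $R'=R-g$, this suggests $R=Cg'$, and hence $Cg''-Cg'+g=0$ with $g(0)=g'(0)=1$. Writing $C=4\cos^2\varphi$ and $\omega=\frac12\tan\varphi$, we are led to
\begin{equation}
g(z)=\begin{cases}\displaystyle \e^{z/2}\,\frac{\sin(\varphi+\omega z)}{\sin\varphi}&\text{for }0\le z\le z_*=(\pi-3\varphi)/\omega,\\[2ex] \Gamma&\text{for }z\ge z_* .\end{cases}
\label{profile}
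\end{equation}

Let us verify (\ref{equal}). On $[0,z_*]$ the function (\ref{profile}) solves the differential equation, and
\begin{equation}
g'(z)=\e^{z/2}\,\frac{\sin(2\varphi+\omega z)}{\sin2\varphi}>0 .
\end{equation}
As $z$ increases to $z_*$, both $g$ and $Cg'$ tend to $2\cos\varphi\,\e^{z_*/2}$, which equals $\Gamma$ by (\ref{C}). So $g$ is continuous and non-decreasing. Moreover $R$ and $Cg'$ solve the same equation $X'=X-g$ on $[0,z_*]$ and both equal $\Gamma$ at $z_*$, so they coincide there. It follows that $(S+R)'=R=Cg'$. Since $S(0)+R(0)=C=Cg(0)$, we obtain (\ref{equal}).

Inserting (\ref{equal}) into (\ref{compare}) yields
\begin{equation}
\langle T(y)\rangle\le C(\Gamma)\,y\,\ell'\qquad\text{for }1\le y\le\Gamma .
\end{equation}
Since $\ell'$ is arbitrarily close to $\ell$, this proves the upper bound in (\ref{main}). The cutoffs grow from the period suited to the smallest scale to the period suited to the largest, and then stay constant. For $\Gamma=1$ we have $z_*=0$ and recover sharp restart.

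\subsection{No protocol does better}
\label{sec:lower}

To prove the lower bound we consider a process that rarely succeeds:
\begin{equation}
T_0=\begin{cases}p&\text{with probability }p,\\ \infty&\text{with probability }1-p,\end{cases}
\label{twopoint}
\end{equation}
with $0<p<1$. Here $\ell=1$. We fix a finite $\Gamma$, the profile (\ref{profile}), and an arbitrary realisation of an arbitrary protocol. The idea is to view the protocol as an allocation of effort among the possible scales, as in Koopman's theory of search \cite{Koopman}.

Let $a_k(t)$ be the time allotted to run $k$ up to time $t$, so that $\sum_ka_k(t)=t$. Let $N_y$ be the number of runs with $a_k(t)\ge py$. At scale $y$ the survival probability at time $t$ is
\begin{equation}
(1-p)^{N_y}=\e^{-\Lambda_y},\qquad \Lambda_y=\kappa\,pN_y,\qquad \kappa=-\frac{\ln(1-p)}{p}.
\end{equation}
Counting run by run gives $\int_0^\infty\D y\,pN_y=t$. Let $\mu$ be the measure on $[1,\Gamma]$ that consists of a unit atom at $y=1$ plus Lebesgue measure. As $\Lambda_y$ is non-increasing in $y$, we have
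\begin{equation}
\int\mu(\D y)\,\Lambda_y\le\int_0^\infty\D y\,\Lambda_y=\kappa t .
\label{budget}
\end{equation}

Now define $z$ by $S(z)=\kappa t$ and set $\Lambda^*_y=[z-z_y]_+$. For every $z'\ge0$, the set of $y$ with $z_y\le z'$ is $[1,g(z')]$, which has $\mu$-measure $g(z')$. Therefore
\begin{equation}
\int\mu(\D y)\,\Lambda^*_y=\int_0^z\D z'\,g(z')=\kappa t .
\label{budget2}
\end{equation}
By convexity of the exponential,
\begin{equation}
\e^{-z_y}\left(\e^{-\Lambda_y}-\e^{-\Lambda_y^*}\right)\ge-\e^{-z_y-\Lambda_y^*}\left(\Lambda_y-\Lambda^*_y\right)\ge-\e^{-z}\left(\Lambda_y-\Lambda^*_y\right).
\label{convex}
\end{equation}
The last step is an equality if $z_y\le z$. If $z_y>z$, it holds because $\Lambda^*_y=0\le\Lambda_y$ and $\e^{-z_y}<\e^{-z}$.

We give the scales the weight $\nu(\D y)=\e^{-z_y}\mu(\D y)$. Integrating (\ref{convex}) against $\mu$ and using (\ref{budget}) and (\ref{budget2}), we obtain at every time $t$
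\begin{equation}
\int\nu(\D y)\,\e^{-\Lambda_y}\ge\int\nu(\D y)\,\e^{-[z-z_y]_+}.
\label{pointwise}
\end{equation}
It remains to integrate over time, with $\D t=g(z)\,\D z/\kappa$. By (\ref{equal}),
\begin{equation}
\int_0^\infty\D z\,g(z)\,\e^{-[z-z_y]_+}=S(z_y)+R(z_y)=Cy .
\label{identity}
\end{equation}
Thus $\int\nu(\D y)\langle T(y)\rangle\ge(C/\kappa)\int\nu(\D y)\,y$. This inequality survives averaging over the cutoffs, so that every protocol obeys
\begin{equation}
\sup_{1\le y\le\Gamma}\frac{\langle T(y)\rangle}{y\,\ell}\ge\frac{p}{-\ln(1-p)}\;C(\Gamma).
\end{equation}
Letting $p\to0$ proves (\ref{main}) for finite $\Gamma$. The case $\Gamma=\infty$ follows because the range $y>0$ contains every finite range and $C(\Gamma)\to4$.

The infinite value in (\ref{twopoint}) is only a convenience. Replacing it by a large time $K$ changes neither $\ell$ nor (\ref{pointwise}) for $t<K$, and the same bound is recovered as $K\to\infty$.

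\subsection{Comparison with renewal protocols}

It is essential that the cutoffs change with time. Suppose instead that they are independent copies of $pX$, for some random variable $X$. For the process (\ref{twopoint}) a run has mean duration at least $(1-p)\,p\langle X\rangle$ and succeeds with probability $p\,{\rm Prob}(X\ge y)$. A guarantee $\langle T(y)\rangle\le\rho y$ on $[1,\Gamma]$ therefore requires
\begin{equation}
{\rm Prob}(X\ge y)\ge\frac{(1-p)\langle X\rangle}{\rho\,y}.
\end{equation}
The integral of the left hand side against $\mu$ is at most $\langle X\rangle$, and so $\rho\ge(1-p)(1+\ln\Gamma)$. For a constant period we need $X\ge\Gamma$, and then $\rho\ge(1-p)\Gamma$.

The worst-case loss is thus at least $\Gamma$ for sharp restart and at least $1+\ln\Gamma$ for renewal protocols. With the protocol (\ref{protocol}) it never exceeds 4.

\section{Ordered families of processes}
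\label{sec:ord}

An unknown parameter, such as the size of a target, need not act by a pure rescaling of time. We now assume only that increasing it slows the process down. More precisely, let $F_\theta(t)$, $\theta_0\le\theta\le\theta_1$, be completion time distribution functions that are non-increasing in $\theta$ for every $t$.

The natural benchmark here is
\begin{equation}
L_\theta=\inf_{t>0}\frac{t}{F_\theta(t)},
\end{equation}
the optimal mean under sharp restart when the outcome of a run is only inspected at its end. We assume that $L_\theta$ is finite, positive and continuous in $\theta$, and put $\Gamma=L_{\theta_1}/L_{\theta_0}$. We shall show that for every $\epsilon>0$ there is a single protocol with
\begin{equation}
\langle T(\theta)\rangle\le(1+\epsilon)^2\,C(\Gamma)\,L_\theta\qquad\text{for all }\theta .
\label{ordered}
\end{equation}
The constant $C(\Gamma)$ is optimal, since the family of Section~\ref{sec:lower} is of this type and has $L=\ell$ at every scale.

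Choose units in which $L_{\theta_0}=1$ and take the profile (\ref{profile}). Round $g(z)$ up to an integer power of $1+\epsilon$, and let $\theta(z)$ be the largest parameter whose $L_\theta$ does not exceed the rounded value. This function takes finitely many values. For each of them choose a cutoff that is optimal for $L_{\theta(z)}$ to within a factor $1+\epsilon$. We obtain piecewise constant functions $t(z)$ and $p(z)=F_{\theta(z)}(t(z))$ with
\begin{equation}
t(z)/p(z)\le(1+\epsilon)^2g(z).
\end{equation}
The protocol draws a Poisson process on $z\ge0$ with intensity $1/p(z)$. It visits the points in increasing order and performs at each a run with cutoff $t(z)$.

Let $\theta$ be the true parameter and put $y=L_\theta$. For $z\ge z_y$ we have $\theta\le\theta(z)$, so the run at $z$ succeeds with probability at least $p(z)$. The successful points therefore form a Poisson process whose intensity is at least 1 beyond $z_y$. The probability that none lies before $z$ is at most $\e^{-[z-z_y]_+}$.

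Conditioning a Poisson process to have a point at $z$ leaves the law of its other points unchanged (the Mecke formula \cite{LP}). Bounding the duration of each run by its cutoff, we get
\begin{equation}
\langle T(\theta)\rangle\le\int_0^\infty\D z\,\frac{t(z)}{p(z)}\,\e^{-[z-z_y]_+}\le(1+\epsilon)^2\,Cy,
\end{equation}
where the last step is (\ref{identity}). This proves (\ref{ordered}).

Finally we compare $L$ with $\ell$, dropping the index $\theta$. Clearly $\ell\le L$. In the other direction, $F(t')\le t'/L$ for all $t'$, and in particular $LF(t)\le t$. Hence
\begin{equation}
A(t)\ge\int_0^{LF(t)}\D t'\,(1-t'/L)=LF(t)\left[1-F(t)/2\right].
\end{equation}
It follows that $L\le2\ell$ always, and that $L\le\ell/(1-p/2)$ if the optimal period succeeds with probability $p$.

For $\epsilon$ small enough, the loss relative to tuned sharp restart is therefore below 8 for every such family, and below $4/(1-p/2)$ when successes are rare. The logarithmic loss of \cite{LSZ} cannot occur within an ordered family.

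\section{Conclusion}

We have determined the worst-case cost of resetting a process whose time scale is uncertain by a factor $\Gamma$. It is the constant $C(\Gamma)$ in (\ref{C}), which never exceeds 4. It is achieved by cutoffs that grow along an explicit profile, with one random number as the only source of randomness. The hardest processes are those which rarely succeed, and do so at a sharply defined time.

Our results have three limitations. First, the protocols use a clock but no information on the state of the searcher. Second, (\ref{main}) is a worst case, and a particular process may allow a smaller loss. For diffusion, (\ref{diffres}) places it between $1.19$ and $1.36$, and we have not shown that geometric resetting is exactly optimal there. Third, for general ordered families the constant is exact relative to $L$, but relative to $\ell$ we have only located it between $C(\Gamma)$ and $2C(\Gamma)$.

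\appendix

\section{Upper bound for diffusion}
\label{app:up}

Here $b=16/9$. We bound the function (\ref{G}) at one point and then bound its oscillation. With $\zeta=1/(2\sqrt t)$, one checks by differentiation that
\begin{equation}
A(t)=t\,\erf\zeta+\sqrt{t/\pi}\;\e^{-\zeta^2}-\tfrac12\erfc\zeta .
\end{equation}
For $w=1/4$ the argument $wb^n$ corresponds to $\zeta=(3/4)^n$, and the terms of (\ref{G}) are as follows.
\begin{center}
\begin{tabular}{rccc|rccc}
$n$&$Q_0$&$A$&term&$n$&$Q_0$&$A$&term\\ \hline
$-3$&0.99920&0.0445&0.0445&3&0.44924&0.9153&0.2922\\
$-2$&0.98807&0.0789&0.0789&4&0.34546&1.3420&0.1925\\
$-1$&0.94065&0.1384&0.1366&5&0.26283&1.9219&0.0952\\
0&0.84270&0.2358&0.2190&6&0.19873&2.7034&0.0352\\
1&0.71116&0.3860&0.3020&7&0.14973&3.7517&0.0097\\
2&0.57367&0.6056&0.3370&8&0.11259&5.1543&0.0020
\end{tabular}
\end{center}
These terms sum to $1.7448$, with a rounding error below $0.001$. Since $A(t)\le t$, the terms with $n\le-4$ add less than $0.0573$. Since $A(bt)\le bA(t)$, each term with $n\ge9$ is less than $0.201$ times the preceding one, so these add less than $0.0006$. Hence $G(1/4)<1.804$.

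To bound the oscillation we continue $G$ to the sector $|\arg w|\le\pi/3$. For $t$ in this sector ${\rm Re}\,\zeta^2\ge|\zeta|^2/2$. Integrating $\e^{-s^2}$ along the ray through $\zeta$ gives
\begin{equation}
|\erf\zeta|\le\sqrt2\,\erf(|\zeta|/\sqrt2),\qquad|\erfc\zeta|\le\sqrt2\,\erfc(|\zeta|/\sqrt2).
\end{equation}
Together with $\erf\zeta=1-\erfc\zeta$, these imply $|Q_0|\le(1+\sqrt2)/2<1.21$. Using also $\erf x\le2x/\sqrt\pi$ and $\erfc x\le\e^{-x^2}$ for $x\ge0$, we have
\begin{equation}
|Q_0(t)|\le\min\left\{1.21,\;\frac1{\sqrt{\pi|t|}},\;1+\sqrt2\,\e^{-1/(8|t|)}\right\},\qquad|A(t)|\le1.21\,|t| .
\end{equation}
The series (\ref{G}) thus converges locally uniformly, and $G$ is analytic inside the sector and continuous up to its edges.

By periodicity we may assume $1/\pi\le|w|<b/\pi$. For $k\ge0$ we then have $|Q_0(wb^k)|\le b^{-k/2}$. Any product of factors with $k<0$ is bounded in modulus by $1.21^3\times1.16\times1.03\times1.002<2.2$, where the last number accounts for all $k\le-6$. Therefore
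\begin{equation}
|G(w)|\le2.2\times1.21\times\frac b\pi\left[\frac1{b-1}+\sum_{n\ge0}b^{\,n-n(n-1)/4}\right]<20 ,
\end{equation}
the bracket being less than $12.2$.

Now expand $G(\e^v)$ in a Fourier series of period $\ln b$. Shifting the contour to ${\rm Im}\,v=\pm\pi/3$ bounds the $j$th coefficient by $20\exp[-2\pi^2|j|/(3\ln b)]<20\,\e^{-11.4|j|}$. On the positive real axis, $G$ therefore varies by at most $80\sum_{j\ge1}\e^{-11.4j}<0.001$. We conclude that $G(w)<1.805$ for all $w>0$.

\section{Lower bound for diffusion}
\label{app:low}

We first show that $Q_0(t)\ge1/(1+t)$, that is,
\begin{equation}
\erf\zeta\ge\chi(\zeta)=\frac{4\zeta^2}{1+4\zeta^2}\qquad\text{for }\zeta\ge0 .
\end{equation}
We have $\chi(\zeta)\le\zeta$. Also $\chi$ is concave for $\zeta\ge0.3$, where its tangents at $0.7$ and at $1$ give $\chi\le0.215+0.64\,\zeta$ and $\chi\le0.48+0.32\,\zeta$.

The error function is concave for $\zeta\ge0$, with $\erf0.6>0.603$, $\erf0.8>0.742$ and $\erf1.5>0.966$. Checking the end points shows that it lies above these three lines on $[0,0.6]$, $[0.6,0.8]$ and $[0.8,1.5]$ respectively. For $\zeta\ge1.5$ we use $\erfc\zeta\le\e^{-\zeta^2}/(\zeta\sqrt\pi)<1/(1+4\zeta^2)$.

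It follows that $h(t)\le(1+t)f_0(t)$. The Laplace transform of $f_0$ is $\e^{-\sqrt s}$, and so
\begin{equation}
\eta(c)\le\bar\eta(c)=m\left(\sigma^2+\frac\sigma2\right)\e^{-\sigma},\qquad\sigma=(mc)^{-1/2}.
\end{equation}
Take $m=1.6$. The function $\bar\eta$ has a single maximum, at $\sigma=(3+\sqrt{17})/4$, where it is less than $1.096$. Furthermore $\bar\eta(0.1)<0.986$ and $\bar\eta(0.41)<0.998$, so $\bar\eta<1$ outside the interval $(0.1,0.41)$. Hence
\begin{equation}
\int_0^1\D c\,\frac{[\bar\eta(c)-1]_+}{1-c}\le0.096\,\ln\frac{0.9}{0.59}<0.041 .
\end{equation}
On the other hand, $c=0.1$ corresponds to $\sigma=2.5$. In terms of the exponential integral, for which $E_1(2.5)<0.025$, we have
\begin{equation}
\int_0^{0.1}\D c\,\frac{1-\bar\eta(c)}{1-c}\ge0.1-\int_{2.5}^\infty\D\sigma\left(\frac2\sigma+\frac1{\sigma^2}\right)\e^{-\sigma}=0.1-E_1(2.5)-\frac{\e^{-2.5}}{2.5}>0.042 .
\end{equation}
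The negative contribution from $c<0.1$ thus outweighs everything that can be gained later in the run, which proves (\ref{eta}).

\begin{thebibliography}{99}
\bibitem{EMS} Evans M R, Majumdar S N and Schehr G 2020 Stochastic resetting and applications \emph{J. Phys. A} \textbf{53} 193001 (arXiv:1910.07993)
\bibitem{EM1} Evans M R and Majumdar S N 2011 Diffusion with stochastic resetting \emph{Phys. Rev. Lett.} \textbf{106} 160601
\bibitem{LSZ} Luby M, Sinclair A and Zuckerman D 1993 Optimal speedup of Las Vegas algorithms \emph{Inf. Process. Lett.} \textbf{47} 173
\bibitem{PR} Pal A and Reuveni S 2017 First passage under restart \emph{Phys. Rev. Lett.} \textbf{118} 030603
\bibitem{CS} Chechkin A and Sokolov I M 2018 Random search with resetting: a unified renewal approach \emph{Phys. Rev. Lett.} \textbf{121} 050601
\bibitem{PKE} Pal A, Kundu A and Evans M R 2016 Diffusion under time-dependent resetting \emph{J. Phys. A} \textbf{49} 225001
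\bibitem{Scaman} Scaman K 2023 Black-box acceleration of Las Vegas algorithms and algorithmic reverse Jensen's inequalities, arXiv:2304.11017
\bibitem{AH} Ashur S and Har-Peled S 2025 Quickly avoiding a random catastrophe, arXiv:2503.04633
\bibitem{EM2} Evans M R and Majumdar S N 2011 Diffusion with optimal resetting \emph{J. Phys. A} \textbf{44} 435001
\bibitem{ER} Evans M R and Ray S 2025 Stochastic resetting prevails over sharp restart for broad target distributions \emph{Phys. Rev. Lett.} \textbf{134} 247102
\bibitem{KT} Ku\'smierz \L{} and Toyoizumi T 2019 Robust random search with scale-free stochastic resetting \emph{Phys. Rev. E} \textbf{100} 032110
\bibitem{Walsh} Walsh T 1999 Search in a small world \emph{Proc. IJCAI-99} p 1172
\bibitem{WvB} Wu H and van Beek P 2007 On universal restart strategies for backtracking search \emph{Proc. CP 2007} p 681
\bibitem{Belan} Belan S 2020 Median and mode in first passage under restart \emph{Phys. Rev. Research} \textbf{2} 013243 (arXiv:1906.05619)
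\bibitem{AG} Alpern S and Gal S 2003 \emph{The Theory of Search Games and Rendezvous} (Boston: Kluwer)
\bibitem{KRT} Kao M-Y, Reif J H and Tate S R 1996 Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem \emph{Inf. Comput.} \textbf{131} 63
\bibitem{HIKL} Hipke C, Icking C, Klein R and Langetepe E 1999 How to find a point on a line within a fixed distance \emph{Discrete Appl. Math.} \textbf{93} 67
\bibitem{BGMP} Bonato A, Georgiou K, MacRury C and Pra\l{}at P 2020 Probabilistically faulty searching on a half-line, arXiv:2002.07797
\bibitem{SG} Streeter M and Golovin D 2008 An online algorithm for maximizing submodular functions \emph{Adv. Neural Inf. Process. Syst.} \textbf{21}
\bibitem{Koopman} Koopman B O 1957 The theory of search III. The optimum distribution of searching effort \emph{Oper. Res.} \textbf{5} 613
\bibitem{LP} Last G and Penrose M 2017 \emph{Lectures on the Poisson Process} (Cambridge: Cambridge University Press)
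\end{thebibliography}

\end{document}
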